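\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{enumerate, amsfonts, amssymb, amsthm, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand\CA{{\mathscr A}}
\newcommand\CG{{\mathcal G}}
\newcommand\FD{\mathfrak D}
\newcommand\FDinfty{\FD(\CA,-\infty)}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBZ{{\mathbb Z}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pdeg}{pdeg}
\newcommand{\prim}{\nabla_{\! D}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Hodge filtration via Euler's identity]
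{The Hodge filtration of logarithmic vector fields \\ via Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Abe, R\"ohrle, Stump and Yoshinaga used the primitive vector field of a well-generated complex reflection group to construct bases and a Hodge filtration for its logarithmic vector fields.
  We give a short proof of their theorem which needs no flat invariants, no flat derivations and no formula for the connection.
  It rests on a dimension count and on Euler's identity evaluated at one point, and it applies to every choice of basic invariants and basic derivations.
\end{abstract}

\maketitle

\section{Introduction}

For a finite Coxeter group, covariant differentiation~$\prim$ along the primitive vector field~$D$ gives rise to K.~Saito's Hodge filtration of the invariant polynomial vector fields~\cite{Sai93}.
Abe and Terao extended this filtration to vector fields with logarithmic poles along the reflection arrangement~\cite{AT10}.
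Abe, R\"ohrle, Stump and Yoshinaga then treated all irreducible well-generated unitary reflection groups.
Their main theorem~\cite[Thm.~4.2]{ARSY24} says that, for every $k\in\BBZ$, the operator~$\prim^k$ turns a distinguished system of basic derivations into a basis of the module $\FD(\CA,-k\omega+1)$, and that these bases together form a basis of the invariant logarithmic vector fields over the ring of invariants killed by~$D$.

Their proof builds on Bessis' flat derivations~\cite{Bes15} and on the flat invariants that Kato, Mano and Sekiguchi obtained from differential equations of Okubo type~\cite{KMS20}; see~\cite{KoMS16} for another construction of the flat structure.
From these, Hoge, Mano, R\"ohrle and Stump derived a matrix formula for~$\prim$ and the polynomial case $k\le 0$~\cite{HMRS19}.
The proof in~\cite{ARSY24} quotes both and continues with a matrix recursion.
Other methods cover parts of the statement.
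Freeness for $k\le0$ follows, for all complex reflection groups, from results on quasi-invariants and rational Cherednik algebras~\cite{AEFY21}, and there are integral formulas for~$\prim^{-1}$ for the groups $G(r,1,\ell)$ and $G(r,r,\ell)$~\cite{FWY23}.

\medskip

Here we deduce the whole theorem (Theorem~\ref{thm:main}) from the classical invariant theory listed in Section~\ref{sec:groups}, using none of the results above.
The idea is to look at a point~$v$ where all basic invariants but the highest one vanish.
There~$D$ is a multiple of the Euler vector field.
So~$\prim$ merely rescales the value at~$v$ of a homogeneous vector field, by a factor proportional to its degree.
The degrees that occur are never zero.
Hence all powers of~$\prim$ keep the basic derivations linearly independent, and Saito's criterion applies.
The same evaluation shows that~$\prim^{-1}$ acts, up to scalars and modulo the lower invariants, as multiplication by the highest invariant.
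This gives the Hodge filtration.

\medskip

Section~\ref{sec:prelim} fixes notation and states the facts that we quote.
Section~\ref{sec:local} contains three elementary lemmas.
In Section~\ref{sec:hodge} we state and prove the theorem, and deduce the Hodge filtration and the universality of~$\prim^k(E)$ for the Euler derivation~$E$.

\medskip

We close the introduction by relating the ingredients to earlier work.

\begin{enumerate}
  \item The tools in Section~\ref{sec:local} are essentially known, and we prove them to keep the argument complete.
  Lemma~\ref{lem:saito} is the easy half of Saito's criterion, in the form of~\cite{Zie89} and~\cite[Thm.~3.1]{ARSY24}.
  Lemma~\ref{lem:order} follows the computations for real groups in~\cite[Sec.~3]{Yos02} and~\cite[Sec.~3]{AT11}; its inequality is used for complex groups in~\cite[Sec.~4.1]{ARSY24}.

  \item The point~$v$ is an eigenvector of a Coxeter element.
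  Such points are used in~\cite{Sai93,Yos02}, and they underlie the good basic invariants of Satake~\cite{Sat20} and of Konishi and Minabe~\cite{KM23}.
  That~$v$ lies on no reflecting hyperplane is a case of the Lehrer--Springer regularity criterion, see~\cite{LM03}.
  We need not quote this, as it comes out of our argument in a few lines.

  \item What we have not seen elsewhere is the way the theorem is reached: $\prim$ is inverted by counting dimensions, and the basis properties are then read off at~$v$.
  This replaces the flat structure, the matrix recursion, and the separate proofs of independence and generation in~\cite[Sec.~4.1]{ARSY24}.
\end{enumerate}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Multi-arrangements and logarithmic vector fields}

Let~$V$ be a Hermitian vector space of dimension~$\ell$, let $S=\Sym(V^*)=\BBC[x_1,\dots,x_\ell]$, and let~$F$ be its field of fractions.
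We write $\Der_S\subseteq\Der_F$ for the polynomial and the rational vector fields $\theta=\sum\theta(x_i)\partial_{x_i}$.
If all coefficients~$\theta(x_i)$ are homogeneous of degree~$p$, then~$\theta$ is \emph{homogeneous} of degree $\pdeg\theta=p$.
If they are all defined at $v\in V$, then~$\theta$ has a value $\theta|_v\in V$.
The sign~$\doteq$ means equality up to a factor in~$\BBC^\times$.

Let~$\CA$ be a finite set of hyperplanes $H=\ker\alpha_H$ with $\alpha_H\in V^*$, and put $Q:=\prod_H\alpha_H$.
Let $\ord_H f$ be the order of vanishing of $f\in F$ along~$H$, with $\ord_H0=\infty$.
An element of $S[Q^{-1}]$ with no pole along any $H\in\CA$ lies in~$S$.
We call linear coordinates \emph{adapted to~$H$} if $x_1=\alpha_H$ and $x_2,\dots,x_\ell$ are orthogonal to~$\alpha_H$.

\begin{definition}
  The module $\FDinfty$ of \emph{logarithmic vector fields} consists of all~$\theta$ with coefficients in $S[Q^{-1}]$ such that $\ord_H\theta(\beta)\ge0$ whenever $H\in\CA$ and $\beta\in V^*$ is orthogonal to~$\alpha_H$.
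  For $\nu:\CA\to\BBZ$, put $|\nu|:=\sum_H\nu(H)$ and
  \[
    \FD(\CA,\nu):=\big\{\theta\in\FDinfty \mid \ord_H\theta(\alpha_H)\ge\nu(H)\text{ for all }H\in\CA\big\}.
  \]
\end{definition}

These are graded $S$-modules, and $\FD(\CA,0)=\Der_S$.

\subsection{Well-generated unitary reflection groups}
\label{sec:groups}

From now on, $W\ne1$ is a finite irreducible unitary reflection group on~$V$ and~$\CA$ is its reflection arrangement.
The pointwise stabilizer of $H\in\CA$ is cyclic of order $e_H\ge2$.
Put $\omega(H):=e_H$ and $h:=|\omega|/\ell$.
We use three classical facts, for which see~\cite[Ch.~6]{OT92}.
\begin{enumerate}[(i)]
  \item The ring $R:=S^W$ is a polynomial ring on homogeneous \emph{basic invariants} $t_1,\dots,t_\ell$ of degrees $d_1\le\dots\le d_\ell$. The \emph{exponents} are $e_i:=d_i-1$.
  \item The Jacobian satisfies $\det(\partial t_j/\partial x_i)\doteq J:=\prod_H\alpha_H^{e_H-1}$. In particular, $\sum_i e_i=\sum_H(e_H-1)$.
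  \item The $R$-module $\Der_S^W$ is free on homogeneous \emph{basic derivations} $\eta_1,\dots,\eta_\ell$. Their degrees $e_1^*\le\dots\le e_\ell^*$ are the \emph{coexponents}.
\end{enumerate}
We fix the~$t_i$ and the~$\eta_j$ arbitrarily.
We assume throughout that~$W$ is \emph{well-generated}, that is,
\begin{equation}
\label{eq:duality}
  e_i+e^*_{\ell+1-i}=h\qquad(1\le i\le\ell).
\end{equation}
This is also the working definition in~\cite{ARSY24}.
By~\cite{OS80}, it holds exactly when~$W$ can be generated by~$\ell$ reflections.

Since~$W$ fixes no non-zero vector or linear form, all exponents and coexponents are positive.
The \emph{Euler derivation} $E:=\frac1h\sum x_i\partial_{x_i}$ is invariant, so $e_1^*=1$.
Thus~\eqref{eq:duality} gives
\begin{equation}
\label{eq:range}
  d_\ell=h\qquad\text{and}\qquad 0<e_j^*<h\quad(1\le j\le\ell).
\end{equation}
Together with~(ii), it also gives, for all $k\in\BBZ$,
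\begin{equation}
\label{eq:sum}
  \sum_j(e_j^*-kh)=(1-k)\ell h-\sum_H(e_H-1)=|-k\omega+1|.
\end{equation}

\subsection{The connection and the primitive vector field}

The derivations $\partial_{t_1},\dots,\partial_{t_\ell}$ of~$R$ extend uniquely to~$F$.
The extensions are $W$-invariant, commute with each other, and have degrees $\pdeg\partial_{t_i}=-e_i$.
Their coefficient matrix is the inverse of the Jacobian matrix, whence
\begin{equation}
\label{eq:jacobian}
  J\partial_{t_i}\in\Der_S\qquad\text{and}\qquad\det\big(\partial_{t_i}(x_j)\big)\doteq J^{-1}.
\end{equation}
The \emph{primitive vector field} is $D:=\partial_{t_\ell}$.
It kills the ring $T:=\BBC[t_1,\dots,t_{\ell-1}]$.

For $\delta,\theta\in\Der_F$, define $\nabla_\delta\theta\in\Der_F$ by $(\nabla_\delta\theta)(\alpha)=\delta(\theta(\alpha))$ for $\alpha\in V^*$.
This is $F$-linear in~$\delta$, and it is $W$-invariant if~$\delta$ and~$\theta$ are.
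The operator~$\prim$ is $T$-linear and lowers degrees by~$h$.
As $\sum x_i\partial_{x_i}=\sum d_it_i\partial_{t_i}$, \emph{Euler's identity} for a homogeneous~$\theta$ reads
\begin{equation}
\label{eq:euler}
  (\pdeg\theta)\,\theta=h\,t_\ell\,\prim\theta+\sum_{i<\ell}d_i\,t_i\,\nabla_{\partial_{t_i}}\theta.
\end{equation}

\section{Saito's criterion and orders of invariant vector fields}
\label{sec:local}

\subsection{Saito's criterion}

Only one direction of the criterion is needed.

\begin{lemma}
\label{lem:saito}
  Let $\theta_1,\dots,\theta_\ell\in\FD(\CA,\nu)$ be homogeneous and linearly independent over~$F$, with $\sum\pdeg\theta_i=|\nu|$.
  Then they form an $S$-basis of $\FD(\CA,\nu)$.
  If they are $W$-invariant, they also form an $R$-basis of $\FD(\CA,\nu)^W$.
\end{lemma}

\begin{proof}
  For $\phi_1,\dots,\phi_\ell\in\FD(\CA,\nu)$, put
  \[
    [\phi_1,\dots,\phi_\ell]:=\det\big(\phi_i(x_j)\big)\prod_H\alpha_H^{-\nu(H)}\in S[Q^{-1}].
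  \]
  Adapted coordinates show that this has no pole along any $H\in\CA$, so it lies in~$S$.
  By assumption, $[\theta_1,\dots,\theta_\ell]$ is non-zero of degree zero, hence a unit.
  By Cramer's rule, every $\theta\in\FD(\CA,\nu)$ has coefficients in~$S$ with respect to the $F$-basis $\theta_1,\dots,\theta_\ell$.
  These coefficients are unique, so they are invariant if~$\theta$ and the~$\theta_i$ are.
\end{proof}

\subsection{Orders along a reflecting hyperplane}

We abbreviate
\[
  M_k:=\FD(\CA,-k\omega+1)^W\qquad\text{and}\qquad M:=\FDinfty^W,
\]
so that $M_k\subseteq M_{k+1}$ and $M=\bigcup_kM_k$.

In coordinates adapted to~$H$, a generator of the pointwise stabilizer of~$H$ multiplies~$x_1$ by a primitive $e_H$-th root of unity and fixes $x_2,\dots,x_\ell$.
It acts in the same way on the coefficients of any $W$-invariant $\theta\in\Der_F$.
Comparing leading terms of Laurent expansions in~$x_1$, we see that the non-zero coefficients of such a~$\theta$ satisfy
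\begin{equation}
\label{eq:cong}
  \ord_H\theta(x_1)\equiv1\quad\text{and}\quad\ord_H\theta(x_i)\equiv0\ \text{ for } i\ge2\pmod{e_H}.
\end{equation}

\begin{lemma}
\label{lem:start}
  We have $M_0=\Der_S^W=\bigoplus_jR\,\eta_j$ and $M_1=\bigoplus_jR\,\partial_{t_j}$.
\end{lemma}

\begin{proof}
  Clearly $M_0\subseteq\Der_S^W$, and the first congruence in~\eqref{eq:cong} gives the converse.
  By~\eqref{eq:jacobian}, all coefficients of~$\partial_{t_j}$ have order at least $1-e_H$ along~$H$.
  In adapted coordinates, the second congruence improves this to $\ord_H\partial_{t_j}(x_i)\ge0$ for $i\ge2$.
  Thus $\partial_{t_j}\in M_1$.
  Lemma~\ref{lem:saito} applies because $-\sum e_j=|-\omega+1|$.
\end{proof}

\begin{lemma}
\label{lem:order}
  Let $\delta\in M_1$ and $\theta\in M$.
  Then $\nabla_\delta\theta\in M$, and for each $H\in\CA$,
  \[
    \ord_H(\nabla_\delta\theta)(\alpha_H)\ \ge\ \ord_H\theta(\alpha_H)-e_H,
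  \]
  with equality if~$\delta$ has a pole along~$H$.
  In particular, $\nabla_\delta M_k\subseteq M_{k+1}$.
\end{lemma}

\begin{proof}
  The field $\nabla_\delta\theta$ is invariant and has coefficients in $S[Q^{-1}]$.
  Take coordinates adapted to~$H$ and write
  \[
    \delta(f)=\delta(x_1)\,\partial_{x_1}f+\sum_{j\ge2}\delta(x_j)\,\partial_{x_j}f.
  \]
  If $f=\theta(x_i)$ with $i\ge2$, then~$f$ and its partial derivatives have no pole along~$H$.
  So $\ord_H\delta(f)\ge1-e_H$, and~\eqref{eq:cong} for $\nabla_\delta\theta$ forces $\ord_H\delta(f)\ge0$.
  Hence $\nabla_\delta\theta\in M$.

  Now let $f=\theta(x_1)$, which we may assume to be non-zero.
  Its order~$m$ is non-zero by~\eqref{eq:cong}.
  Therefore the first term of~$\delta(f)$ has order exactly $\ord_H\delta(x_1)+m-1\ge m-e_H$, while the other terms have order at least~$m$.
  If~$\delta$ has a pole along~$H$, then $1-e_H\le\ord_H\delta(x_1)<0$.
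  In this case $\ord_H\delta(x_1)=1-e_H$ by~\eqref{eq:cong}, and equality follows.
\end{proof}

\section{The Hodge filtration and universality}
\label{sec:hodge}

Recall that~$W$ is irreducible and well-generated, and that the basic invariants~$t_i$ and the basic derivations~$\eta_j$ are arbitrary.

\begin{theorem}
\label{thm:main}
  The operator~$\prim$ is a $T$-linear automorphism of $\FDinfty^W$.
  For $k\in\BBZ$, put $\xi_j^{(k)}:=\prim^k(\eta_j)$ and $\Xi^{(k)}:=\{\xi_1^{(k)},\dots,\xi_\ell^{(k)}\}$.
  Then
  \begin{enumerate}[(1)]
    \item $\Xi^{(k)}$ is an $S$-basis of $\FD(\CA,-k\omega+1)$,
    \item $\Xi^{(k)}$ is an $R$-basis of $\FD(\CA,-k\omega+1)^W$,
    \item $\bigcup_{p\le k}\Xi^{(p)}$ is a $T$-basis of $\FD(\CA,-k\omega+1)^W$, and
    \item $\bigcup_{p\in\BBZ}\Xi^{(p)}$ is a $T$-basis of $\FDinfty^W$.
  \end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:bases}.
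To describe the resulting \emph{Hodge filtration}, put $\CG_0:=\bigoplus_jT\,\partial_{t_j}$ and $\CG_i:=\prim^{-i}(\CG_0)$ for $i\in\BBZ$.

\begin{corollary}
\label{cor:hodge}
  For $k\in\BBZ$, the set $\Xi^{(k)}$ is a $T$-basis of $\CG_{1-k}$.
  Consequently,
  \[
    \FD(\CA,-k\omega+1)^W=\bigoplus_{i\ge1-k}\CG_i,\qquad \FDinfty^W=\bigoplus_{i\in\BBZ}\CG_i,
  \]
  and~$\prim$ maps $\FD(\CA,-k\omega+1)^W$ isomorphically onto $\FD(\CA,-(k+1)\omega+1)^W$.
\end{corollary}

\begin{proof}
  Both $\Xi^{(1)}$ and $\{\partial_{t_1},\dots,\partial_{t_\ell}\}$ are homogeneous $R$-bases of~$M_1$, with degrees strictly between~$-h$ and~$0$.
  The entries of the two transition matrices have degree less than~$h$, so they lie in~$T$.
  This proves the first claim for $k=1$.
  Now apply powers of~$\prim$ and use Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
  Taking flat invariants for the~$t_i$ and flat derivations for the~$\eta_j$ in Theorem~\ref{thm:main} gives exactly~\cite[Thm.~4.2]{ARSY24}.
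  Corollary~\ref{cor:hodge} is~\cite[Cor.~4.3]{ARSY24}, with the direct sums indexed so as to agree with parts~(3) and~(4).
\end{remark}

\subsection{Construction of the bases}
\label{sec:bases}

We start with the dimension count.

\begin{proposition}
\label{prop:count}
  The operator~$\prim$ is injective on~$M$.
  If~$M_k$ and~$M_{k+1}$ have homogeneous $R$-bases of degrees $e_j^*-kh$ and $e_j^*-(k+1)h$, respectively, where $1\le j\le\ell$, then $\prim M_k=M_{k+1}$.
  In particular, $\prim M_0=M_1$.
\end{proposition}

\begin{proof}
  As~$D$ has negative degree, it has a pole along some $H\in\CA$.
  Let $0\ne\theta\in M$.
  The linear forms killed by~$\theta$ form a proper $W$-stable subspace of~$V^*$, so $\theta(\alpha_H)\ne0$ by irreducibility.
  By Lemma~\ref{lem:order}, $(\prim\theta)(\alpha_H)$ has finite order along~$H$.
  Thus $\prim\theta\ne0$.

  Under the stated assumption, the degree~$p$ part of~$M_k$ and the degree $p-h$ part of~$M_{k+1}$ have the same finite dimension.
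  Since~$\prim$ maps the first injectively into the second, it is onto.
  For $k=0$, the assumption holds by Lemma~\ref{lem:start} and~\eqref{eq:duality}.
\end{proof}

Since~$S$ is integral over~$R$, there is a point $v\in V$ with
\[
  t_1(v)=\dots=t_{\ell-1}(v)=0\qquad\text{and}\qquad t_\ell(v)=1.
\]
We fix such a point.

\begin{proposition}
\label{prop:point}
  The following hold.
  \begin{enumerate}[(a)]
    \item For $\theta\in M$ and $k\in\BBZ$, we have $\theta\in M_k$ if and only if $\prim\theta\in M_{k+1}$.
    \item The point~$v$ lies on no $H\in\CA$, and $\eta_1|_v,\dots,\eta_\ell|_v$ is a basis of~$V$.
    \item Every homogeneous $\theta\in M$ satisfies $(\prim\theta)|_v=\frac1h(\pdeg\theta)\,\theta|_v$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop:count}, there are homogeneous $\theta_j\in\Der_S^W$ of degree $h-e_j>0$ with $\prim\theta_j=\partial_{t_j}$.

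  (a) If~$D$ had no pole along some $H\in\CA$, then neither would any of the functions $\partial_{t_j}(x_i)=D(\theta_j(x_i))$.
  But their determinant does, by~\eqref{eq:jacobian}.
  So for $\delta=D$, equality holds in Lemma~\ref{lem:order} for every~$H$.

  (b) Apply both sides of~\eqref{eq:euler}, for $\theta=\theta_j$, to the function~$t_m$:
  \[
    (h-e_j)\,\theta_j(t_m)=h\,t_\ell\,\partial_{t_j}(t_m)+\sum_{i<\ell}d_i\,t_i\,(\nabla_{\partial_{t_i}}\theta_j)(t_m).
  \]
  We have $\nabla_{\partial_{t_i}}\theta_j\in M_1$ by Lemma~\ref{lem:order}, so $(\nabla_{\partial_{t_i}}\theta_j)(t_m)\in R$ by Lemma~\ref{lem:start}.
  Hence the sum vanishes at~$v$, and the matrix $\big(\theta_j(t_m)\big)$ is diagonal and invertible at~$v$.
  It is the product of the polynomial matrices $\big(\theta_j(x_i)\big)$ and $(\partial t_m/\partial x_i)$, so both are invertible at~$v$.
  Thus the~$\theta_j|_v$ span~$V$, and $J(v)\ne0$.
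  The~$\theta_j$ are $R$-linear combinations of the~$\eta_i$, so the~$\eta_i|_v$ span~$V$ as well.

  (c) By~(b), all elements of~$M$ are defined at~$v$. Evaluate~\eqref{eq:euler} there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, bijectivity and parts (1) and (2)]
  First let $k\ge0$.
  By Proposition~\ref{prop:point}(a), $\xi_j^{(k)}$ lies in~$M_k$.
  It is homogeneous of degree $e_j^*-kh$.
  By~\eqref{eq:range}, this number is non-zero for every integer~$k$.
  Repeated use of Proposition~\ref{prop:point}(c) therefore gives
  \begin{equation}
  \label{eq:values}
    \xi_j^{(k)}\big|_v\doteq\eta_j|_v.
  \end{equation}
  So the elements of $\Xi^{(k)}$ are linearly independent at~$v$, and hence over~$F$.
  Lemma~\ref{lem:saito} and~\eqref{eq:sum} now give~(1) and~(2).

  By Proposition~\ref{prop:count}, it follows that $\prim M_k=M_{k+1}$ for all $k\ge0$.
  These modules exhaust~$M$, so~$\prim$ is bijective on~$M$, and its inverse raises degrees by~$h$.
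  Thus $\xi_j^{(k)}$ is defined for $k<0$ too.
  The first paragraph applies to these~$k$ without change, and gives~\eqref{eq:values}, (1) and~(2) for all $k\in\BBZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (3) and (4)]
  Let~$T_+$ be the ideal of~$T$ generated by $t_1,\dots,t_{\ell-1}$.
  Modulo $T_+R$, a homogeneous $a\in R$ equals~$a(v)$ times a power of~$t_\ell$.

  Fix~$k$.
  Given~$j$ and $m\ge0$, use~(2) to write $\xi_j^{(k-m)}=\sum_ia_i\,\xi_i^{(k)}$ with homogeneous $a_i\in R$, where~$a_j$ has degree~$mh$.
  By~\eqref{eq:values}, we have $a_j(v)\ne0$ and $a_i(v)=0$ for $i\ne j$.
  Therefore
  \[
    \xi_j^{(k-m)}\equiv a_j(v)\,t_\ell^m\,\xi_j^{(k)}\pmod{T_+M_k}.
  \]
  By~(2), the elements $t_\ell^m\xi_j^{(k)}$ form a $T$-basis of~$M_k$.
  Let~$\varphi$ be the $T$-linear endomorphism of~$M_k$ that sends $t_\ell^m\xi_j^{(k)}$ to $\xi_j^{(k-m)}$.
  It preserves degrees, and the congruence shows that $M_k=\varphi(M_k)+T_+M_k$.
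  As the degrees in~$M_k$ are bounded below, $\varphi$ is surjective by induction on the degree.
  As the graded pieces are finite-dimensional, $\varphi$ is bijective.
  This proves~(3), and~(4) follows by taking the union over~$k$.
\end{proof}

\subsection{Universal vector fields}

Following~\cite{Wak11,ARSY24}, a homogeneous $\zeta\in\FDinfty$ is \emph{$\nu$-universal} if $\nabla_{\partial_{x_1}}\zeta,\dots,\nabla_{\partial_{x_\ell}}\zeta$ is an $S$-basis of $\FD(\CA,\nu)$.
The universal vector fields of~\cite[Sec.~4.2]{ARSY24} are now obtained by the argument given there, for all~$k$ at once.

\begin{corollary}
  For every $k\in\BBZ$, the field $\zeta=\prim^k(E)$ is $(-k\omega)$-universal.
  In particular, $\FD(\CA,-k\omega)$ is free with all exponents equal to~$-kh$.
\end{corollary}

\begin{proof}
  We have $\zeta\in M_k$ and $\pdeg\zeta=1-kh$.
  A constant vector field creates no new poles and lowers orders by at most one.
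  So the $\nabla_{\partial_{x_i}}\zeta$ lie in $\FD(\CA,-k\omega)$, and their degrees add up to $-k\ell h=|-k\omega|$.
  The operators $\nabla_{\partial_{t_j}}$ preserve~$M$ and commute with~$\prim$, whence
  \[
    \nabla_{\partial_{t_j}}\zeta=\prim^k\big(\nabla_{\partial_{t_j}}E\big)=\tfrac1h\prim^k(\partial_{t_j}).
  \]
  These fields generate the $T$-module~$\CG_{-k}$, which contains the $F$-basis $\Xi^{(k+1)}$ of~$\Der_F$.
  Hence $\delta\mapsto\nabla_\delta\zeta$ is an $F$-linear automorphism of~$\Der_F$, and Lemma~\ref{lem:saito} applies.
\end{proof}

\end{document}
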